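\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\U{{\mathrm U}}
\newcommand\SU{{\mathrm{SU}}}
\newcommand\SO{{\mathrm{SO}}}
\newcommand\Sp{{\mathrm{Sp}}}
\newcommand\GL{{\mathrm{GL}}}
\newcommand\Z{{\mathbb Z}}
\newcommand\C{{\mathbb C}}
\newcommand\E{{\mathbb E}}
\newcommand\Tr{{\mathrm{Tr}}}
\newcommand\Pfr{{\mathscr P}}

\title{The central heat trace and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lemoine and Ma\"ida that the central heat trace of a compact classical group has an asymptotic expansion to all orders in $1/N$, with the same explicit coefficients. One argument covers all five families: an elementary lower bound on the Casimir numbers is converted into the whole expansion by the maximum principle, with no cutoff and no deviation inequality. The resulting remainder estimate is explicit and holds for every $N$, every time and every order. We also recover the representation of the trace by ramified coverings of the torus.
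\end{abstract}

\tableofcontents

\section{Introduction}

Let $G_N\subset\GL_N(\C)$ be one of the groups $\U(N)$, $\SU(N)$, $\SO(N)$ with $N$ odd, $\Sp(N/2)$, or $\SO(N)$ with $N$ even. These families are said to be of type $A'$, $A$, $B$, $C$ and $D$ respectively. For the bi-invariant metric fixed in Section~\ref{sec:groups}, the irreducible character of highest weight $\lambda$ is an eigenfunction of $-\Delta_{G_N}$, and its eigenvalue is the Casimir number $c_2(\lambda)$. On square integrable class functions, the heat operator therefore has trace
\[
Z_N(t)=\Tr\big(e^{\frac t2\Delta_{G_N}}\big)=\sum_{\lambda\in\widehat G_N}q^{c_2(\lambda)},\qquad q=e^{-t/2},\quad t>0.
\]
This is the \emph{central heat trace}. It is also the partition function of Yang--Mills theory on a torus of area $t$.

\subsection{Expansion of the trace in powers of $1/N$}

The $1/N$ expansion of $Z_N(t)$ goes back, as a formal series, to Gross and Taylor \cite{GT,GT2}. Convergence of $Z_N(t)$ was proved by Lemoine \cite{Lem} for unitary groups and by Dahlqvist and Lemoine \cite{DL} in general. With $\phi(q)=\prod_{j\geq1}(1-q^j)$ and $\theta(q)=\sum_{n\in\Z}q^{n^2}$, the limit is
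\[
Z_\infty(t)=\frac{\theta(q)}{\phi(q)^2}\ \text{ in type }A',\qquad
\frac{1}{\phi(q)^2}\ \text{ in type }A,\qquad
\frac{1}{\phi(q)}\ \text{ in types }B,C,D.
\]
Lemoine and Ma\"ida established the expansion to all orders, first for $\U(N)$ \cite{LM1} and then for every type \cite[Theorems 1.1 and 3.1]{LM2}. We prove their theorem in the following non-asymptotic form.

\begin{theorem}[See Theorem~\ref{thm:detailed}]\label{thm:main}
For each type there are explicit coefficients $a_k(t)$ such that, for all $t>0$, all $N$ and all $p\geq1$,
\begin{equation}\label{eq:main}
\bigg|Z_N(t)-\sum_{k=0}^{p-1}\frac{a_k(t)}{N^k}\bigg|\leq 2Z_\infty(t/4)\;p!\left(\frac{48}{tN}\right)^{p}.
\end{equation}
In types $A'$ and $A$, the coefficients of odd index vanish.
\end{theorem}

In \cite{LM2} the remainder is $O(N^{-p})$, with an unspecified constant and for $N$ large in terms of $p$. In~\eqref{eq:main}, the order $p$ may grow with $N$.

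The proofs in \cite{LM1,LM2} follow a common plan, as does Lemoine's later proof \cite{LemJack} for a Jack deformation that contains $\U(N)$. The trace is written as the expectation of an exponential times an indicator function. The Taylor remainder of the exponential is estimated in expectation, and tail bounds for random partitions then remove the indicator from each coefficient. In \cite{LM2}, moreover, $\SU(N)$ requires a second expansion to sort the powers of $N$, and the even orthogonal groups require two more coordinates and a separate estimate.

We keep the labelling of highest weights by partitions, and replace these analytic steps by one observation. The contribution to $Z_N(t)$ of a label of energy $E$ is a holomorphic function of $z=1/N$ on the disc $|z|\leq1/(3E)$. It is bounded by $2q^{E/2}$ on this disc, and also at the points $1/N$ outside it. By the maximum principle, such a function is approximated by its Taylor polynomials at all these points, whether or not they lie in the disc. Summing over labels gives~\eqref{eq:main}. Labels that are missing from $\widehat G_N$, or that occur twice as in type $D$, need no treatment of their own.

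The proof occupies Sections~\ref{sec:weights} and~\ref{sec:expansion}. It uses only the classical formula for $c_2$, Euler's generating function for partitions and the maximum principle. The idea of deducing all orders of an expansion from an a priori bound and regularity in $1/N$ is familiar from the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV}, where Markov's inequalities play the role that the maximum principle plays here.

\subsection{Ramified coverings of the torus}

Gross and Taylor interpreted their series as a sum over coverings, and Lemoine and Ma\"ida made this rigorous on the torus \cite[Theorems 1.2, 4.3 and 4.4]{LM2}. In Section~\ref{sec:surfaces} we deduce their statements as well, again for all types at once.

\begin{theorem}[See Theorem~\ref{thm:surfaces}]
Up to any prescribed power of $1/N$, the trace $Z_N(t)$ is the integral of $N^\chi$ times an explicit function over ramified coverings of the torus, where $\chi$ is the Euler characteristic. In types $A'$ and $A$, the integral is over pairs of coverings.
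\end{theorem}

\section{Highest weights, partitions and Casimir bounds}\label{sec:weights}

In this section we attach to each highest weight a label in a set that does not depend on $N$. We then compare the Casimir number with the energy of the label.

\subsection{Compact classical groups}\label{sec:groups}

Equip the Lie algebra with the inner product $N\,\Tr(X^*Y)$ in types $A',A$, and $\frac N2\Tr(X^*Y)$ in types $B,C,D$. Table~\ref{tab:types} lists the highest weights $\lambda\in\Z^r$ and defines two parameters $\varepsilon,\sigma$.

\begin{table}[ht]
\centering
\renewcommand\arraystretch{1.25}
\begin{tabular}{|c|c|c|l|c|c|}
\hline
Type & $G_N$ & $r$ & Highest weights & $\varepsilon$ & $\sigma$\\ \hline
$A'$ & $\U(N)$ & $N$ & $\lambda_1\geq\dots\geq\lambda_r$ & $0$ & $0$\\
$A$ & $\SU(N)$ & $N$ & $\lambda_1\geq\dots\geq\lambda_r$, modulo $\Z(1,\dots,1)$ & $0$ & $1$\\
$B$ & $\SO(N)$ & $(N-1)/2$ & $\lambda_1\geq\dots\geq\lambda_r\geq0$ & $-1$ & $0$\\
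$C$ & $\Sp(N/2)$ & $N/2$ & $\lambda_1\geq\dots\geq\lambda_r\geq0$ & $1$ & $0$\\
$D$ & $\SO(N)$ & $N/2$ & $\lambda_1\geq\dots\geq\lambda_{r-1}\geq|\lambda_r|$ & $-1$ & $0$\\ \hline
\end{tabular}
\caption{The five classical families.}\label{tab:types}
\end{table}

The classical formula $c_2(\lambda)=\langle\lambda,\lambda+2\rho\rangle$, where $2\rho$ is the sum of the positive roots, reads
\begin{equation}\label{eq:casimir}
c_2(\lambda)=\frac1N\sum_{i=1}^r\lambda_i(\lambda_i+\varepsilon+N+1-2i)-\frac{\sigma}{N^2}\Big(\sum_{i=1}^r\lambda_i\Big)^2.
\end{equation}
These are the values used in \cite[Table 1]{LM2}.

\subsection{Labelling highest weights by partitions}

Let $\Pfr$ be the set of integer partitions, including $\varnothing$. A partition $\alpha$ has size $|\alpha|=\sum_i\alpha_i$ and total content
\[
K(\alpha)=\sum_{(i,j)\in\alpha}(j-i)=\frac12\sum_i\alpha_i(\alpha_i+1-2i).
\]
Transposing the diagram changes the sign of $K$. Since $2K(\alpha)\leq\sum_i\alpha_i(\alpha_i-1)$, it follows that
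\begin{equation}\label{eq:content}
2|K(\alpha)|\leq|\alpha|^2-|\alpha|.
\end{equation}

A \emph{label} is a triple $\omega=(\alpha,\beta,n)\in\Pfr\times\Pfr\times\Z$, subject to $n=0$ in type $A$, and to $n=0$ and $\beta=\varnothing$ in types $B,C,D$. Let $\Omega$ be the set of labels. For $\omega\in\Omega$ and $z\in\C$, put
\begin{gather*}
E=|\alpha|+|\beta|+n^2,\qquad \delta=|\alpha|-|\beta|,\qquad F=K(\alpha)+K(\beta)+\Big(n+\frac\varepsilon2\Big)\delta,\\
\kappa_\omega(z)=E+2Fz-\sigma\delta^2z^2.
\end{gather*}
We call $E$ the \emph{energy}. Euler's identity $\sum_\alpha q^{|\alpha|}=1/\phi(q)$ gives $\sum_{\omega}q^E=Z_\infty(t)$. As $E^p\leq p!\,(8/t)^pe^{tE/8}$, we have for every $p\geq0$
\begin{equation}\label{eq:moments}
\sum_{\omega\in\Omega}E^pq^{E/2}\leq p!\,(8/t)^p\,Z_\infty(t/4).
\end{equation}

The label of a highest weight $\lambda$ is defined as follows.
\begin{itemize}
\item In types $A'$ and $A$, let $m=\lceil N/2\rceil$ and
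\[
n=\lambda_m,\qquad\alpha=(\lambda_1-n,\dots,\lambda_{m-1}-n),\qquad\beta=(n-\lambda_N,\dots,n-\lambda_{m+1}).
\]
In type $A$ we always use the representative with $\lambda_m=0$.
\item In types $B,C,D$, let $\alpha=(|\lambda_1|,\dots,|\lambda_r|)$.
\end{itemize}
Write $W_N(\omega)$ for the set of highest weights of $G_N$ with label $\omega$. The description by two partitions is classical \cite{Sta,Koi,GT}, and the cut at the middle index is taken from \cite{Lem,LM1}. The formula in the next lemma is known \cite{Lem,LM2}; we include the computation.

\begin{lemma}\label{lem:labels}
The set $W_N(\omega)$ has at most two elements, and exactly one if $|\alpha|,|\beta|<N/2$. Every $\lambda\in W_N(\omega)$ satisfies $c_2(\lambda)=\kappa_\omega(1/N)$.
\end{lemma}

\begin{proof}
In types $A',A$ the label determines $\lambda$, and it occurs exactly when $\alpha$ has at most $m-1$ parts and $\beta$ has at most $N-m$. In the other types it occurs exactly when $\alpha$ has at most $r$ parts, and it determines $\lambda$ except for the sign of $\lambda_r$ in type $D$. In that type $|\alpha|<N/2$ forces $\lambda_r=0$. This proves the first assertion.

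For the second we use the identity
\[
\sum_i\alpha_i(\alpha_i+N+1-2i)=N|\alpha|+2K(\alpha).
\]
It settles types $B,C,D$, because in type $D$ the last summand of~\eqref{eq:casimir} is $\lambda_r^2$. In types $A',A$, write $\lambda_i=n+\mu_i$. Then $\sum_i\mu_i=\delta$ and $\sum_i(N+1-2i)=0$, so
\[
\sum_i\lambda_i(\lambda_i+N+1-2i)=Nn^2+2n\delta+\sum_i\mu_i(\mu_i+N+1-2i).
\]
In the last sum, the positive $\mu_i$ contribute $N|\alpha|+2K(\alpha)$. After the substitution $i\mapsto N+1-i$, the negative ones contribute $N|\beta|+2K(\beta)$. Finally, $\sum_i\lambda_i=\delta$ in type $A$.
\end{proof}

\subsection{The Casimir dominates half the energy}

The next lemma is the only estimate on Casimir numbers that we need. Bounds of the kind~(i) appear in \cite{Lem}, \cite[Lemma 4.1]{LM1} and \cite[Lemma 2.6]{LM2}. For $\U(N)$, the bound of \cite{LM1} involves the shifted square $(n+\delta/N)^2$, from which (i) is deduced in \cite[Section 2.2]{LemMF} with a loss of $(|\alpha|+|\beta|)^2/N^2$. We obtain it with no loss from the fact that $n$ is a median of $\lambda$.

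\begin{lemma}\label{lem:half}
Let $\omega$ be a label with $E\geq1$. Then
\begin{enumerate}
\item[(i)] $c_2(\lambda)\geq E/2$ for every $N$ and every $\lambda\in W_N(\omega)$;
\item[(ii)] $\operatorname{Re}\kappa_\omega(z)\geq E/2$ whenever $|z|\leq1/(3E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For real numbers $x_1\geq\dots\geq x_r$,
\begin{equation}\label{eq:gaps}
\sum_i(r+1-2i)x_i=\sum_{i<j}(x_i-x_j)=\frac12\sum_{i,j}|x_i-x_j|.
\end{equation}
In types $B,C,D$, we have $\alpha_i(\alpha_i+\varepsilon)\geq0$ and $r\leq N/2$, hence
\[
Nc_2(\lambda)\geq(N-r)|\alpha|+\sum_{i=1}^r(r+1-2i)\alpha_i\geq\frac N2|\alpha|.
\]
In types $A',A$, the identity~\eqref{eq:gaps} gives
\begin{equation}\label{eq:split}
c_2(\lambda)=\frac1{2N}\sum_{i,j}|\lambda_i-\lambda_j|+\bigg[\frac1N\sum_i\lambda_i^2-\sigma\Big(\frac1N\sum_i\lambda_i\Big)^2\bigg].
\end{equation}
Put $i^*=N+1-i$. For every $i$, the number $n$ lies between $\lambda_i$ and $\lambda_{i^*}$, so
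\[
|\lambda_i-\lambda_j|+|\lambda_{i^*}-\lambda_j|\geq|\lambda_i-n|+|\lambda_{i^*}-n|,\qquad \lambda_i^2+\lambda_{i^*}^2\geq n^2.
\]
Summing the first inequality over $i$ and $j$ shows that the first term of~\eqref{eq:split} is at least $\frac12\sum_i|\lambda_i-n|=\frac12(|\alpha|+|\beta|)$. By the second inequality, the bracket is at least $n^2/2$ in type $A'$. The same holds in type $A$, where the bracket is a variance and $n=0$.

(ii) Let $s=|\alpha|+|\beta|$. We have $|\delta|\leq s\leq E$, and by~\eqref{eq:content},
\[
2|F|\leq s^2-s+(2|n|+1)s\leq(s+|n|)^2\leq E^2.
\]
Hence $|\kappa_\omega(z)-E|\leq E^2|z|+E^2|z|^2\leq E/3+1/9\leq E/2$.
\end{proof}

\section{Asymptotic expansion by the maximum principle}\label{sec:expansion}

We now state Theorem~\ref{thm:main} with its coefficients, which are those of \cite[Theorem 3.1]{LM2}. Let $\E$ denote expectation for the probability $q^E/Z_\infty(t)$ on $\Omega$. Under this law the coordinates of a label that are free to vary are independent, with weights proportional to $q^{|\alpha|}$, $q^{|\beta|}$ and $q^{n^2}$.

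\begin{theorem}\label{thm:detailed}
Inequality~\eqref{eq:main} holds for all $t>0$, all $N$ and all $p\geq1$, with the following coefficients.
\begin{itemize}
\item For $\U(N)$, $a_{2k+1}(t)=0$ and
\[
a_{2k}(t)=\frac{\theta(q)}{\phi(q)^2}\,\frac{t^{2k}}{(2k)!}\,\E\Big[\big(K(\alpha)+K(\beta)+n(|\alpha|-|\beta|)\big)^{2k}\Big].
\]
\item For $\SU(N)$, $a_{2k+1}(t)=0$ and
\[
a_{2k}(t)=\frac1{\phi(q)^2}\sum_{k_1+k_2+k_3=k}\frac{t^{2k-k_3}\,\E\big[K(\alpha)^{2k_1}K(\beta)^{2k_2}(|\alpha|-|\beta|)^{2k_3}\big]}{2^{k_3}(2k_1)!\,(2k_2)!\,k_3!}.
\]
\item For $\SO(N)$, where $\varepsilon=-1$, and for $\Sp(N/2)$, where $\varepsilon=1$,
\[
a_k(t)=\frac1{\phi(q)}\,\frac{(-t)^k}{k!}\,\E\Big[\Big(K(\alpha)+\frac\varepsilon2|\alpha|\Big)^k\Big].
\]
\end{itemize}
In particular, in types $A'$ and $A$ the error after the term in $N^{-2p}$ is $O(N^{-2p-2})$.
\end{theorem}

The analytic input is the usual proof of the Schwarz lemma, iterated. The point to notice is that outside the disc it asks nothing of the function except boundedness.

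\begin{lemma}\label{lem:schwarz}
Let $R>0$ and let $S\subset\C$ contain the disc $\{|z|\leq R\}$. Let $f:S\to\C$ satisfy $|f|\leq M$ and coincide on that disc with an entire function $\sum_kb_kz^k$. Then, for all $p\geq0$ and $z\in S$,
\[
|b_p|\leq M(2/R)^p,\qquad\Big|f(z)-\sum_{k<p}b_kz^k\Big|\leq M(2|z|/R)^p.
\]
\end{lemma}

\begin{proof}
Let $f_0=f$ and $f_{p+1}(z)=(f_p(z)-f_p(0))/z$, extended holomorphically at $0$. Then $f_p(0)=b_p$ and $z^pf_p(z)=f(z)-\sum_{k<p}b_kz^k$. The inequality $|f_{p+1}(z)|\leq\frac2R\sup_S|f_p|$ is immediate when $|z|\geq R$, and the maximum principle extends it from $|z|=R$ to $|z|<R$. By induction, $|f_p|\leq M(2/R)^p$ on $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:detailed}]
Fix $t$, $N$ and $p$. For each label $\omega$, define $b_k(\omega)$ by
\begin{equation}\label{eq:bk}
\sum_{k\geq0}b_k(\omega)z^k=q^{\kappa_\omega(z)}=q^E\exp\Big(-tFz+\frac{\sigma t}2\delta^2z^2\Big).
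\end{equation}
If $E\geq1$, let $R=1/(3E)$ and define $f$ on $S=\{|z|\leq R\}\cup\{1/N\}$ by
\[
f(z)=q^{\kappa_\omega(z)}\quad\text{for }|z|\leq R,\qquad f(1/N)=\sum_{\lambda\in W_N(\omega)}q^{c_2(\lambda)}.
\]
When $1/N$ lies in the disc we have $|\alpha|,|\beta|\leq E\leq N/3$, so the two definitions agree by Lemma~\ref{lem:labels}. By Lemmas~\ref{lem:labels} and~\ref{lem:half}, $|f|\leq2q^{E/2}$ on $S$. Lemma~\ref{lem:schwarz} then gives $|b_k(\omega)|\leq2q^{E/2}(6E)^k$ and
\begin{equation}\label{eq:onelabel}
\bigg|\sum_{\lambda\in W_N(\omega)}q^{c_2(\lambda)}-\sum_{k<p}\frac{b_k(\omega)}{N^k}\bigg|\leq2q^{E/2}\Big(\frac{6E}N\Big)^p.
\end{equation}
For the only label with $E=0$, we have $W_N(\omega)=\{0\}$ and $\kappa_\omega=0$, so both sides of~\eqref{eq:onelabel} vanish. By~\eqref{eq:moments}, the series
\[
a_k(t):=\sum_{\omega\in\Omega}b_k(\omega)
\]
converge absolutely, and summing~\eqref{eq:onelabel} over $\omega$ yields~\eqref{eq:main}.

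It remains to read the coefficients from~\eqref{eq:bk}. If $\sigma=0$, then $b_k(\omega)=q^E(-tF)^k/k!$, which gives the stated formulas. In type $A'$, transposing $\alpha$ and $\beta$ and negating $n$ preserves $E$ and negates $F$, so the odd coefficients vanish. In type $A$, expand the three exponentials in
\[
q^{\kappa_\omega(z)}=q^E\,e^{-tK(\alpha)z}\,e^{-tK(\beta)z}\,e^{t\delta^2z^2/2}.
\]
Each monomial is summable over $\Omega$ by~\eqref{eq:content} and~\eqref{eq:moments}. Those containing an odd power of $K(\alpha)$ or of $K(\beta)$ sum to zero, by transposition of that partition. The remaining ones give the stated formula.
\end{proof}

\begin{remark}
If $tN\geq48$, the choice $p=\lfloor tN/48\rfloor$ in~\eqref{eq:main} leaves an error of at most $2Z_\infty(t/4)\,p!/p^p$, which is exponentially small in $N$. The factorial in~\eqref{eq:main} is necessary. Indeed, for even $p\geq2$ all terms in the formula for $a_p(t)$ are nonnegative, and the label $((p+2),\varnothing,0)$ has $F\geq p^2/2$, so
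\[
a_p(t)\geq q^{p+2}\,\frac{(tp^2/2)^p}{p!}\geq q^2\Big(\frac{qt}2\Big)^p\,p!.
\]
For $\U(N)$, the divergence of the series is proved in \cite{LemJack}. Its large-order behaviour and exponentially small corrections are also studied in physics; see for instance \cite{OS,CGW}.
\end{remark}

\section{Representation by random surfaces}\label{sec:surfaces}

We finally pass from partitions to coverings, as in \cite{GT,Dij,LM2}. Both representations given in \cite{LM2} come from grouping the functions $q^{\kappa_\omega(z)}$ according to the sizes of $\alpha$ and $\beta$.

\subsection{A measure on ramified coverings}

For $d,k\geq0$, consider the possibly disconnected coverings $X$ of the torus that have degree $d$, are simply branched over $k$ prescribed points and are unbranched elsewhere. They have Euler characteristic $\chi(X)=-k$. The Hurwitz number $H(d,k)$ counts their isomorphism classes with weights $1/|\mathrm{Aut}\,X|$. The classical formula of Frobenius \cite{Dij,LZ} states that
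\begin{equation}\label{eq:frobenius}
H(d,k)=\sum_{|\alpha|=d}K(\alpha)^k,
\end{equation}
which is zero for odd $k$. Let $\rho_t$ be the measure on the set of all these classes, for all $d$ and $k$, that gives $X$ the mass $q^dt^k/(k!\,|\mathrm{Aut}\,X|)$.

\begin{remark}
This is the measure of \cite{LM2}, with two conventions that are not stated there but are needed. The automorphism weights are those for which~\eqref{eq:frobenius} holds. The empty covering, of degree $0$ and mass $1$, is included; without it the leading term in types $B,C,D$ would be $\phi(q)^{-1}-1$.
\end{remark}

In types $A',A$, let $\nu_t=\rho_t\otimes\rho_t$, a measure on pairs $(X_1,X_2)$. In types $B,C,D$, let $\nu_t$ be the measure $\rho_t$ on $X_1$, with $X_2$ empty. Set $\chi=\chi(X_1)+\chi(X_2)$ and $\delta=\deg X_1-\deg X_2$, and define the entire function
\[
\Phi_\delta(z)=
\begin{cases}
\sum_{n\in\Z}q^{n^2}\cosh(tn\delta z)&\text{in type }A',\\
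e^{t\delta^2z^2/2}&\text{in type }A,\\
e^{-\varepsilon t\delta z/2}&\text{in types }B,C,D.
\end{cases}
\]
Let $\Phi_\delta^{[j]}$ be its Taylor polynomial of order $j$ at $0$, and let $\Phi_\delta^{[\infty]}=\Phi_\delta$.

\begin{theorem}\label{thm:surfaces}
Fix a type and $t>0$.
\begin{enumerate}
\item[(i)] \emph{Bounded Euler characteristic.} Let $0\leq p\leq\ell$ be integers, where $\ell=\infty$ is also allowed in types $B,C,D$. As $N\to\infty$,
\[
Z_N(t)=\int_{\{\chi\geq-p\}}N^\chi\,\Phi_\delta^{[\ell+\chi]}(1/N)\,d\nu_t+O(N^{-p-1}).
\]
In types $A',A$ with $p$ even, the error is $O(N^{-p-2})$.
\item[(ii)] \emph{Bounded degree.} For every $N$ and every $0\leq L<N/2$,
\[
0\leq Z_N(t)-\int_{\{\deg X_1,\,\deg X_2\leq L\}}N^\chi\,\Phi_\delta(1/N)\,d\nu_t\leq2Z_\infty(t/4)\,e^{-tL/8}.
\]
\end{enumerate}
\end{theorem}

In types $A',A$, the integrand of order $j$ in \cite{LM2} is $\Phi_\delta^{[2j+\chi]}(1/N)$, and in the other types it is $\Phi_\delta(1/N)$. Thus (i) contains \cite[Theorem 4.3]{LM2}. Taking $L=N^\gamma$ with $0<\gamma<1$ in (ii) gives \cite[Theorem 4.4]{LM2}.

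\subsection{Proof of Theorem~\ref{thm:surfaces}}

Fix $d_1,d_2\geq0$, with $d_2=0$ in types $B,C,D$. By~\eqref{eq:bk} and~\eqref{eq:frobenius},
\begin{equation}\label{eq:grouping}
\begin{split}
\sum_{\substack{\omega\in\Omega\\|\alpha|=d_1,\ |\beta|=d_2}}q^{\kappa_\omega(z)}
&=\Phi_{d_1-d_2}(z)\prod_{j=1}^2\Big(q^{d_j}\sum_{|\mu|=d_j}e^{-tK(\mu)z}\Big)\\
&=\int_{\{\deg X_1=d_1,\ \deg X_2=d_2\}}z^{-\chi}\,\Phi_\delta(z)\,d\nu_t,
\end{split}
\end{equation}
where all series converge locally uniformly in $z\in\C$.

For (ii), put $z=1/N$ and sum~\eqref{eq:grouping} over $d_1,d_2\leq L$. By Lemma~\ref{lem:labels}, the result is exactly the contribution to $Z_N(t)$ of the labels with $|\alpha|,|\beta|\leq L$. The other labels have $E>L$. By Lemmas~\ref{lem:labels} and~\ref{lem:half}, they contribute at most
\[
2\sum_{\omega:\,E>L}q^{E/2}\leq2q^{L/4}Z_\infty(t/4).
\]

For (i), let
\[
I(z)=\int_{\{\chi\geq-p\}}z^{-\chi}\,\Phi_\delta^{[\ell+\chi]}(z)\,d\nu_t.
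\]
By~\eqref{eq:frobenius} and~\eqref{eq:content}, the part of the domain with degrees $(d_1,d_2)$ has mass at most a polynomial in $d_1,d_2$ times $q^{d_1+d_2}\,\#\{(\alpha,\beta):|\alpha|=d_1,|\beta|=d_2\}$. For $|z|\leq\frac12$, the integrand is bounded there by a polynomial in $d_1,d_2$ if $\ell<\infty$, and by $q^{-d_1/2}$ if $\ell=\infty$. The sum over $(d_1,d_2)$ therefore converges uniformly by~\eqref{eq:moments}, and $I$ is holomorphic on $|z|<\frac12$.

Restricting to $\chi\geq-p$ and truncating $\Phi_\delta$ alter~\eqref{eq:grouping} only in the powers $z^k$ with $k>p$. Hence the Taylor coefficients of $I$ up to order $p$ are $a_0(t),\dots,a_p(t)$, and Theorem~\ref{thm:detailed} gives $Z_N(t)=I(1/N)+O(N^{-p-1})$. In types $A',A$, the function $I$ is even and the odd coefficients $a_k(t)$ vanish, so for even $p$ the error is $O(N^{-p-2})$.\qed

\end{document}
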